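\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Cluster Coefficients]{Cluster Coefficients: Random Ideals, Zeros and Log-concavity on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the individual coefficients of cluster expansions on an arbitrary triangulated surface, possibly with punctures. The $F$-polynomials of arcs, closed curves and their products have a common zero-free neighbourhood of the positive orthant. Away from the boundary of the Newton polytope, their coefficients satisfy a uniform Gaussian formula. There they are also log-concave in every lattice direction along which the crossing numbers are large. The log-concavity statement is false on the boundary.
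\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cluster algebras of Fomin and Zelevinsky \cite{FZ02} are generated by cluster variables, each of which is a Laurent polynomial in any chosen cluster. When the algebra comes from a marked surface \cite{FST08}, clusters are triangulations and cluster variables are arcs. The Laurent expansions can then be written as sums over matchings of snake, band and loop graphs \cite{MSW11,MSW13,W}. Kantarc\i{} O\u{g}uz and Y\i ld\i r\i m \cite{KY} rewrote them as sums over order ideals of labeled posets, and evaluated these sums by products of $2$ by $2$ matrices. See also \cite{PRS,BKKKY}.

These formulas describe a coefficient as the size of a set. They do not say how large it is, or how it compares with its neighbours. For one-variable specializations, unimodality is known \cite{KR,KLL}. Much less is known in several variables. Chen, Huang and Sun \cite{CHS} raised the question of log-concavity and proved it for cluster variables of type $A_n$ and cluster monomials of type $A_2$. Chen \cite{Ch1,Ch2} treated cluster monomials in type $A_3$ and for fan triangulations of polygons. On the once-punctured torus, Evans, Veselov and Winn \cite{EVW} conjectured log-concavity for Markov polynomials and proved it in special families. Evans \cite{Ev} showed that these polynomials have no missing terms.

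Here we treat all surfaces at once. Fix a triangulation $T$ with $n$ arcs. Let $x$ be any product of elements attached to arcs, simple closed curves and bracelets, as in Section~\ref{sec:prelim}, and let $F=\sum_e c_ey^e$ be its $F$-polynomial. We write $d_j$ for the degree of $F$ in $y_j$, which counts crossings with the $j$th arc of $T$. Let $\Delta$ be the Newton polytope of $F$ and let $m=\sum_e c_e\,e/F(1,\dots,1)$ be the mean exponent. For $0<\varepsilon<1$ we call
\[
\Delta_\varepsilon=m+(1-\varepsilon)(\Delta-m)
\]
the \emph{bulk} of $\Delta$. None of the constants below depends on $x$.

We begin with the posets in Sections~\ref{sec:prelim} and~\ref{sec:random}. In Section~\ref{sec:matrix}, matrix products give our first result, a theorem of Lee--Yang type.

\medskip
{\bf Theorem A.} For each $R>0$ there is $\delta>0$ such that $F(y)\neq0$ whenever $e^{-R}\le|y_j|\le e^R$ and $|\arg y_j|\le\delta$ for all $j$.
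\medskip

In Section~\ref{sec:fourier} we use it to estimate single coefficients.

\medskip
{\bf Theorem B.} For each $\varepsilon$ there is $\lambda$ with the following property. Suppose that all $d_j\ge\lambda$ and $e\in\Delta_\varepsilon\cap\Z^n$. Let $y\in\R^n_{>0}$ minimize $F(y)/y^e$, and let $\Sigma$ be the Hessian of $\log F$ at $y$ in the coordinates $\log y_j$. Then
\[
c_e=\frac{F(y)\,y^{-e}}{\sqrt{\det(2\pi\Sigma)}}\Big(1+O\big((\min\nolimits_j d_j)^{-1/2}\big)\Big).
\]

Our main result compares neighbouring coefficients. It makes no assumption on the relative sizes of the $d_j$, and some of them may be small.

\medskip
{\bf Theorem C.} For each $\varepsilon$ there are $\lambda$ and $0<c<1$ with the following property. Let $e\in\Delta_\varepsilon\cap\Z^n$, and let $u\in\Z^n$ be a nonzero vector supported on $\{j:d_j\ge\lambda\}$. Then
\[
c_{e+u}\,c_{e-u}\ \le\ \Big(1-c\min\Big\{1,\sum_{j:\,u_j\ne0} u_j^2/d_j\Big\}\Big)\,c_e^2 .
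\]

The step $u$ may be arbitrarily long, and $e\pm u$ need not lie in the bulk. As the crossing numbers grow, the theorem applies to a proportion of the lattice points of $\Delta$ that tends to one (Corollary~\ref{cor:most}). Section~\ref{sec:coeff} passes to other coefficient systems, including Markov polynomials. Self-folded triangles are postponed to Section~\ref{sec:selffold}, and the appendix works out an example.

These results fall short of the conjectures in \cite{CHS,EVW}, since they say nothing about small curves or about coefficients near the boundary of $\Delta$. Some restriction is necessary: the example in the appendix shows that Theorem~C fails for $\varepsilon=0$, however large $\lambda$ is.

The tools come from statistical mechanics. Zero-free regions were used to prove limit theorems in \cite{LPRS}, conditioning on sparse sites in \cite{DT}, and contraction of complex cones in \cite{Ru}. Odlyzko and Richmond \cite{OR} proved log-concavity for high powers of one polynomial in one variable. For closed curves, Theorem~A parallels the classical fact that small complex deformations of a Fuchsian group are quasi-Fuchsian. What we add is the uniformity over all curves and all sizes of the $d_j$, and the resulting inequalities for cluster coefficients.

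\section{Preliminaries}\label{sec:prelim}

\subsection{Curves and their expansions}

Let $(S,M)$ be a marked surface and let $T=\{\tau_1,\dots,\tau_n\}$ be an ideal triangulation. Until Section~\ref{sec:selffold} we assume that $T$ has no self-folded triangles. By a \emph{curve} we mean one of the following, drawn with the fewest possible crossings with $T$:
\begin{itemize}
\item a plain, singly notched or doubly notched arc whose underlying plain arc is not in $T$;
\item a simple closed curve that is not contractible to a point or to a puncture;
\item a bracelet, which runs $k$ times around such a closed curve.
\end{itemize}
Each curve $\gamma$ has an element $x_\gamma$, whose expansion with principal coefficients is determined by a $g$-vector and an $F$-polynomial $F_\gamma$ \cite{FZ07,MSW13}. We let $x$ be any product of elements $x_\gamma$ and initial cluster variables, and we let $F$ be the product of the corresponding $F_\gamma$. This includes cluster monomials, bangles and bracelets. The only cluster variables left out are the finitely many notched versions of arcs of $T$.

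\subsection{Labeled posets}

We recall the poset $P_\gamma$ from \cite{KY}. First replace each notched end of $\gamma$ by a hook that goes once around the puncture. The elements of $P_\gamma$ are the crossings with $T$, and a crossing with $\tau_j$ has label $j$. The order is generated by two kinds of relations.
\begin{itemize}
\item There is one relation between any two consecutive crossings, cyclically if $\gamma$ is closed. Its direction records whether $\gamma$ turns left or right.
\item For each hook, there is one relation between its outermost crossing and the crossing adjacent to the hook.
\end{itemize}
For a subset $I$ of a labeled poset, let $e(I)\in\Z^n$ count its elements by label.

\begin{thm}[\cite{KY}, building on \cite{MSW11,MSW13,W}]\label{thm:poset}
We have $F_\gamma=\sum_I y^{e(I)}$, where $I$ runs over the order ideals of $P_\gamma$.
\end{thm}

Thus $F$ is the generating function for the ideals of the disjoint union $P$ of the posets $P_\gamma$, and $d_j$ is the number of elements of $P$ with label $j$. We need only one property of $P$.

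\begin{defn}
Let $L\ge1$. A poset on a set of consecutive integers is \emph{$L$-local} if $|a-b|\le L$ whenever $a$ and $b$ are comparable.
\end{defn}

Induced subposets and disjoint unions of $L$-local posets are $L$-local after the obvious renumbering.

\begin{lemma}\label{lem:local}
The poset $P$ can be numbered so that it is $L$-local with $L=24n$.
\end{lemma}

\begin{proof}
It suffices to treat one curve. A monotone stretch of consecutive crossings passes through consecutive arc-ends at one marked point $p$.

On a simple curve, such a stretch has at most $2n$ crossings. Otherwise $p$ is a puncture and the stretch crosses some arc-end twice. The two crossings are distinct, because the curve is not a loop around $p$. Continue the curve from the crossing nearer to $p$. In each triangle it is trapped between $p$ and an earlier strand. It cannot end at $p$, since the number of crossings is minimal. So it spirals forever, which is impossible.

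An allowed closed curve turns both ways, so the same bound holds for its bracelets. For these, list the crossings $a_1,\dots,a_N$ in the order $a_1,a_N,a_2,a_{N-1},\dots$. This at most doubles cyclic distances.

For an arc, number the crossings along the curve. A hook has at most $2n$ crossings, so a monotone stretch has at most $6n$. A chain of generating relations consists of at most three stretches and two hook relations. Hence it spans a distance of at most $18n+2(2n+1)\le24n$.
\end{proof}

From now on $P$ is any $L$-local poset with labels in $\{1,\dots,n\}$, and $F=\sum_Iy^{e(I)}$. We prove Theorems A, B and C in this generality. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $n$, $L$ and the parameters $R$, $\varepsilon$ when these are present.

\section{Coefficients via random ideals}\label{sec:random}

For $z\in\C^P$ put
\[
Z(z)=\sum_I \exp z(I),\qquad z(I)=\sum_{a\in I}z_a .
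\]
If $z$ is real, the weights $\exp z(I)/Z(z)$ define a random ideal $I$. A vector $\sigma\in\R^n$ gives such a $z$ by setting $z_a=\sigma_j$ when $a$ has label $j$. In that case we write $\Pr_\sigma$ and $\E_\sigma$, and we put $X=e(I)$. Then
\begin{equation}\label{eq:prob}
\Pr\nolimits_\sigma(X=e)=c_e\exp\ip{\sigma}{e}/F(\exp\sigma).
\end{equation}
The gradient and Hessian of $\log F(\exp\sigma)$ are the mean and covariance of $X$. In particular $m=\E_0X$.

For $A\subseteq P$, let ${\downarrow}A$ and ${\uparrow}A$ be the ideal and the filter generated by $A$. Let $A^+$ be the set of elements within distance $L$ of $A$.

\begin{lemma}\label{lem:energy}
Let $z\in[-R,R]^P$, let $A\subseteq P$, and let $J$ be an ideal of the induced poset $A$. If $\mathcal E$ is a nonempty event determined by $I\setminus A^+$, then
\[
\Pr(I\cap A=J\mid\mathcal E)\ge(2e^R)^{-(2L+1)|A|}.
\]
\end{lemma}

\begin{proof}
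Send $I$ to $I'=(I\cup{\downarrow}J)\setminus{\uparrow}(A\setminus J)$. This is an ideal with $I'\cap A=J$, and it agrees with $I$ outside $A^+$. So the map preserves $\mathcal E$, has fibres of size at most $2^{|A^+|}$, and changes weights by a factor of at most $e^{R|A^+|}$. Finally, $|A^+|\le(2L+1)|A|$.
\end{proof}

Let $h(\sigma)=\max_I\ip{\sigma}{e(I)}$ be the support function of $\Delta$. Write $\|t\|$ for the distance from $t$ to $2\pi\Z$.

\begin{lemma}\label{lem:free}
For each label $j$ the following hold.
\begin{enumerate}
\item If $\sigma\in[-R,R]^n$ and $\varphi\in\R^n$, then $|\E_\sigma \exp(\ii\ip{\varphi}{X})|\le\exp(-c\,d_j\|\varphi_j\|^2)$.
\item There is $c_0=c_0(L)>0$ such that $h(\sigma)-\ip{\sigma}{m}\ge c_0\,d_j|\sigma_j|$ for all $\sigma\in\R^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a set $V$ of at least $d_j/(3L+1)$ elements with label $j$, at pairwise distances greater than $3L$. Call $a\in V$ \emph{free} if $I$ contains every element strictly below $a$ and no element strictly above $a$. Let $K$ be the number of free elements.

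Apply Lemma~\ref{lem:energy} to the set of elements other than $a$ that are comparable with $a$. It shows that $a$ is free with probability at least $\kappa=(2e^R)^{-2L(2L+1)}$, even after conditioning on which other elements of $V$ are free. Hence
\[
\E K\ge\kappa|V|,\qquad \E\rho^K\le(1-\kappa(1-\rho))^{|V|}\quad(0\le\rho\le1).
\]

Now condition on $I\setminus V$. This determines which elements are free, and it determines whether each remaining element of $V$ is in $I$. The free elements belong to $I$ independently, with probability $p=e^{\sigma_j}/(1+e^{\sigma_j})$. So the left side of (1) is at most $\E\rho^K$, where
\[
\rho=|1-p+pe^{\ii\varphi_j}|\le1-c\|\varphi_j\|^2 .
\]
This proves (1).

For (2), take a uniformly random ideal. Add or remove its free elements so as to maximize $\ip{\sigma}{e(I)}$. The result is an ideal, and the expected gain is $|\sigma_j|\,\E K/2$.
\end{proof}

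The next lemma says that each point of the bulk is the mean for a bounded choice of $\sigma$. The bound holds even when the $d_j$ have very different sizes.

\begin{lemma}\label{lem:saddle}
There is $R=R(n,L,\varepsilon)$ with the following property. Let $e\in\Delta_\varepsilon$, and let $H$ be a set of labels with $d_j>0$ for $j\in H$. Then there is $\sigma\in[-R,R]^n$, supported on $H$, such that $\E_\sigma X_j=e_j$ for all $j\in H$.
\end{lemma}

\begin{proof}
Since $e\in\Delta_\varepsilon$, Lemma~\ref{lem:free}(2) gives, for every $\xi\in\R^n$,
\begin{equation}\label{eq:gap}
h(\xi)-\ip{\xi}{e}\ \ge\ \varepsilon\big(h(\xi)-\ip{\xi}{m}\big)\ \ge\ \varepsilon c_0\max_jd_j|\xi_j| .
\end{equation}
We also have $\log F(\exp\xi)\ge h(\xi)$. So $\log F(\exp\sigma)-\ip{\sigma}{e}$ attains a minimum on $\R^H$. At the minimum, $\E_\sigma X_j=e_j$ for $j\in H$.

Define $t_0=0$ and $t_{k+1}=t_k+n(2L+1)(t_k+1)/(\varepsilon c_0)$. We claim that $R=t_n$ works. Suppose that some $|\sigma_j|>t_n$. Then one of the $n$ intervals $(t_k,t_{k+1}]$ with $0\le k<n$ contains none of the numbers $|\sigma_1|,\dots,|\sigma_n|$. Write $\sigma=\sigma'+\xi$, where $\xi$ consists of the coordinates of absolute value greater than $t_{k+1}$. Thus $\sigma'\in[-t_k,t_k]^n$. Let $A$ be the nonempty set of elements whose labels lie in the support of $\xi$.

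The number $\ip{\xi}{e(I)}$ depends only on $I\cap A$. By Lemma~\ref{lem:energy}, it equals $h(\xi)$ with $\Pr_{\sigma'}$-probability at least $\exp(-(2L+1)(t_k+1)|A|)$. By convexity of $\log F(\exp\sigma)$,
\[
\ip{\xi}{e}\ \ge\ \log\frac{F(\exp\sigma)}{F(\exp\sigma')}\ =\ \log\E_{\sigma'}\exp\ip{\xi}{X}\ \ge\ h(\xi)-(2L+1)(t_k+1)|A| .
\]
On the other hand, \eqref{eq:gap} gives $h(\xi)-\ip{\xi}{e}\ge\varepsilon c_0t_{k+1}|A|/n$, with strict inequality because the nonzero coordinates of $\xi$ exceed $t_{k+1}$ in absolute value. This contradicts the choice of $t_{k+1}$.
\end{proof}

\section{Zeros via matrices}\label{sec:matrix}

We now write $Z$ as a product of matrices, as in \cite{KY}. The matrices there have zero or negative entries. We group the elements into blocks so that all entries are close to positive numbers.

\begin{thm}\label{thm:zero}
There is $\delta=\delta(L,R)>0$ such that, whenever $|\operatorname{Re}z_a|\le R$ and $|\operatorname{Im}z_a|\le\delta$ for all $a$, we have $Z(z)\ne0$ and $|\partial_a\log Z(z)|\le2$ for all $a$.
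\end{thm}

\begin{proof}
Cut $P$ into consecutive blocks $B_1,B_2,\dots$ of size $L$, the last one possibly smaller. Add empty blocks to obtain a list $B_0,\dots,B_{2k}$ with $B_0=B_{2k}=\varnothing$. Comparable elements lie in equal or adjacent blocks. For ideals $s$ of $B_{2j-2}$ and $t$ of $B_{2j}$, put
\[
A_j(s,t)=\sum_r\exp\big(z(r)+z(t)\big).
\]
The sum is over those $r\subseteq B_{2j-1}$ for which $s\cup r\cup t$ is an ideal of the union of the three blocks. Then $Z=A_1A_2\cdots A_k$.

Each sum is nonempty, since we can take $r=B_{2j-1}\cap{\downarrow}(s\cup t)$. Put $\eta=2L\delta$ and $K=2^Le^{2LR}$. If $\eta\le1$, every entry of $A_j$ has argument in $[-\eta,\eta]$ and modulus in $[1/K,K]$. Put $Q=2^{L+1}K^4$ and $\theta_0=2\eta(2Q+1)$, and choose $\delta$ so that $\theta_0\le1/2$.

Call a vector \emph{aligned} if its entries are nonzero, the ratios of their moduli are at most $2K^2$, and their arguments lie in an interval of length $\theta_0$. We claim that if the row vector $v$ is aligned, then so is $vA_j$.

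Rotate $v$ so that its arguments lie in $[0,\theta]$, with both ends attained. Fix $t$ and put $\zeta_s=v_sA_j(s,t)$. The arguments of the $\zeta_s$ lie in $[-\eta,\theta+\eta]$, an interval of length at most $1$. Therefore
\[
\frac1{2K}\sum_s|v_s|\le\Big|\sum_s\zeta_s\Big|\le K\sum_s|v_s| ,
\]
which gives the bound on ratios.

Let $\psi\in[-\eta,\theta+\eta]$ be the argument of $\sum_s\zeta_s$, so that
\[
\sum_s|\zeta_s|\sin(\arg\zeta_s-\psi)=0 .
\]
Each sine is at least $-(\psi+\eta)$. Choose $s_0$ with $\arg v_{s_0}=\theta$, and note that $\sum_s|\zeta_s|\le Q|\zeta_{s_0}|$. If $\psi\le\theta-\eta$, the sine for $s_0$ is at least $(\theta-\eta-\psi)/2$. Hence $(\theta-\eta-\psi)/2\le Q(\psi+\eta)$, that is,
\[
\psi+\eta\ge\theta/(2Q+1).
\]
This inequality also holds if $\psi>\theta-\eta$. So the arguments of $vA_j$ lie in an interval of length
\[
\theta\Big(1-\frac1{2Q+1}\Big)+2\eta\le\theta_0 ,
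\]
and the claim follows. The same argument applies to column vectors.

Given $a$, choose $j$ with $a\in B_{2j-1}\cup B_{2j}$. The vectors $v=A_1\cdots A_{j-1}$ and $w=A_{j+1}\cdots A_k$ are aligned, and
\[
Z=\sum_{s,r,t}v_s\exp\big(z(r)+z(t)\big)w_t .
\]
The arguments of these terms lie in an interval of length $2\theta_0+2\eta<2\pi/3$. So $|Z|$ is at least half the sum of their moduli. The derivative $\partial_aZ$ is the sum of some of the same terms, and both assertions follow.
\end{proof}

Taking $z_a=\log y_j$ for each $a$ with label $j$ proves Theorem~A.

For $\varphi\in\R^n$ we write $|\varphi|_d^2=\sum_jd_j\varphi_j^2$.

\begin{cor}\label{cor:cumulant}
Let $\sigma\in[-R,R]^n$, and let $\mu$ and $\Sigma$ be the mean and covariance of $X$.
\begin{enumerate}
\item We have $\varphi^T\Sigma\varphi\le C|\varphi|_d^2$ for all $\varphi$. If $|\varphi|_\infty\le c$, then
\[
\E_\sigma\exp(\ii\ip{\varphi}{X-\mu})=\exp\Big(-\tfrac12\varphi^T\Sigma\varphi+O\big(|\varphi|_\infty|\varphi|_d^2\big)\Big).
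\]
\item If $A\subseteq P$ and $J$ is an ideal of $A$, then $|\E_\sigma(X_j\mid I\cap A=J)-\mu_j|\le C|A|$ for each $j$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\delta\le1$ from Theorem~\ref{thm:zero}, applied with $R+1$ in place of $R$. Let $z$ be within $\delta/2$ of $[-R,R]^P$ in the maximum norm. Apply Cauchy's estimate to $\partial_a\log Z$ on the disc of radius $\delta/2$ in an arbitrary direction of maximum norm $1$. This gives
\begin{equation}\label{eq:rows}
\sum_b|\partial_a\partial_b\log Z(z)|\le4/\delta .
\end{equation}
The Hessian is symmetric, so its value on a vector $\xi$ is at most $(4/\delta)\sum_a|\xi_a|^2$ in modulus. This proves the first assertion of (1).

It also shows that $f(t)=\log F(\exp(\sigma+\ii t\varphi))$ satisfies $|f''(t)|\le(4/\delta)|\varphi|_d^2$ for $|t|\le\delta/(2|\varphi|_\infty)$. If $|\varphi|_\infty\le\delta/4$, Cauchy's estimate gives $|f'''|\le C|\varphi|_\infty|\varphi|_d^2$ on $[0,1]$. Taylor's formula completes the proof of (1).

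For (2), observe that the ideals with $I\cap A=J$ are exactly the unions of ${\downarrow}J$ with an ideal of
\begin{equation}\label{eq:PJ}
P_J=P\setminus\big({\downarrow}J\cup{\uparrow}(A\setminus J)\big).
\end{equation}
This poset is again $L$-local. So we may condition on one element at a time, and it suffices to treat $A=\{a\}$. In that case the change in the mean of $X_j$ is, up to sign, the covariance of $X_j$ and $1_{a\in I}$ divided by the probability of the condition. The covariance is bounded by \eqref{eq:rows}, and the probability is bounded below by Lemma~\ref{lem:energy}.
\end{proof}

\section{Coefficients via Fourier inversion}\label{sec:fourier}

\subsection{A local estimate}

We put $|u|_*^2=\sum_ju_j^2/d_j$, so that $|\ip{u}{\varphi}|\le|u|_*|\varphi|_d$.

\begin{prop}\label{prop:fourier}
Let $X$ be a bounded random vector in $\Z^r$ with mean $\mu$ and covariance $\Sigma$, and let $d_1,\dots,d_r\ge\lambda\ge1$. Suppose that $X$ satisfies Corollary~\ref{cor:cumulant}(1) and that
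\begin{equation}\label{eq:decay}
|\E\exp(\ii\ip{\varphi}{X})|\le\exp(-c|\varphi|_d^2)\qquad\text{for }\varphi\in[-\pi,\pi]^r .
\end{equation}
Write $p(k)=\Pr(X=k)$. There are $\eta_0>0$ and $0<c_1<1$, depending only on $r$ and the constants in these hypotheses, with the following property. If $k\in\Z^r$ and $\eta=\lambda^{-1/2}+|k-\mu|_*\le\eta_0$, then
\begin{align}
p(k)&=\det(2\pi\Sigma)^{-1/2}\,(1+O(\eta))>0,\label{eq:llt}\\
p(k+u)+p(k-u)&\le2\big(1-c_1\min\{1,|u|_*^2\}\big)\,p(k)\qquad\text{for all }u\in\Z^r.\label{eq:concave}
\end{align}
\end{prop}

\begin{proof}
Expanding \eqref{eq:decay} at $0$ shows that $\varphi^T\Sigma\varphi\ge2c|\varphi|_d^2$. So $\Sigma$ is comparable with $\operatorname{diag}(d_j)$, and $p_0=\det(2\pi\Sigma)^{-1/2}$ is comparable with $\prod_jd_j^{-1/2}$.

For $b\in\R^r$, let $\chi_b(\varphi)=\E\exp(\ii\ip{\varphi}{X-b})$ on $[-\pi,\pi]^r$, and let $\chi_b=0$ elsewhere. Put $G(\varphi)=\exp(-\frac12\varphi^T\Sigma\varphi)$. We claim that, for large $\lambda$,
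\[
|\chi_\mu-G|\le C\lambda^{-1/2}|\varphi|_d^3\exp(-c|\varphi|_d^2)\qquad\text{on }\R^r .
\]
If $|\varphi|_d\le\lambda^{1/6}$, this follows from Corollary~\ref{cor:cumulant}(1), since $|\varphi|_\infty\le\lambda^{-1/2}|\varphi|_d$. Otherwise $\lambda^{-1/2}|\varphi|_d^3\ge1$, and we bound $\chi_\mu$ and $G$ separately.

We also have $|\chi_k-\chi_\mu|\le|k-\mu|_*|\varphi|_d|\chi_\mu|$. Together these bounds give
\begin{equation}\label{eq:L1}
\int_{\R^r}(1+|\varphi|_d^2)\,|\chi_k-G|\,d\varphi\le C\eta\,p_0 .
\end{equation}
Since $p(k)=(2\pi)^{-r}\int\chi_k$, this proves \eqref{eq:llt}. Next,
\[
p(k)-\frac{p(k+u)+p(k-u)}2=(2\pi)^{-r}\int\chi_k(\varphi)\big(1-\cos\ip{u}{\varphi}\big)\,d\varphi .
\]
Put $\omega=\min\{1,|u|_*^2\}$. Then $0\le1-\cos\ip{u}{\varphi}\le2\omega(1+|\varphi|_d^2)$. By \eqref{eq:L1}, the right side equals
\[
p_0\Big(1-\exp\big(-\tfrac12u^T\Sigma^{-1}u\big)\Big)+O(\eta\,\omega\,p_0).
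\]
The first term is at least $c\,\omega p_0$. So \eqref{eq:concave} holds once $\eta_0$ is small.
\end{proof}

Lemma~\ref{lem:free}(1), applied to the label $j$ with the largest $d_j\varphi_j^2$, gives \eqref{eq:decay} for the vector $X=e(I)$.

\begin{proof}[Proof of Theorem B]
Apply Lemma~\ref{lem:saddle} with $H$ the set of all labels. The point $y=\exp\sigma$ minimizes $F(y)/y^e$, and it is the only minimizer because the Hessian is positive definite. Now use \eqref{eq:llt} with $k=\mu=e$, together with \eqref{eq:prob}.
\end{proof}

\subsection{Proof of Theorem C}

Inequality \eqref{eq:concave} is linear in $p$, so it survives taking mixtures. This lets us condition on the labels that occur rarely.

\begin{proof}[Proof of Theorem C]
Take $R$ from Lemma~\ref{lem:saddle}. Put $\lambda_0=1$ and $\lambda_{k+1}=C_2\lambda_k^2$, where $C_2$ is a large constant chosen below, and let $\lambda=\lambda_{n+1}$. One of the $n+1$ intervals $[\lambda_k,\lambda_{k+1})$ with $0\le k\le n$ contains no $d_j$. Fix such a $k$ and put
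\[
H=\{j:d_j\ge\lambda_{k+1}\}.
\]
The vector $u$ is supported on $H$. The set $A$ of elements with labels outside $H$ has at most $n\lambda_k$ elements. Choose $\sigma$ by Lemma~\ref{lem:saddle}, so that $\E_\sigma X_H=e_H$. Here the subscript denotes restriction to $H$.

Let $J$ be an ideal of $A$ whose label counts agree with $e$ outside $H$, and condition on $I\cap A=J$. Up to a constant translation, $X_H$ is now the vector of label counts of a random ideal of the $L$-local poset $P_J$ in \eqref{eq:PJ}. At most $(2L+1)|A|$ elements have been removed from $P$. So, for large $C_2$, each label $j\in H$ occurs between $d_j/2$ and $d_j$ times in $P_J$.

By Corollary~\ref{cor:cumulant}(2), each coordinate of the conditional mean is within $Cn\lambda_k$ of the corresponding coordinate of $e_H$. Hence the quantity $\eta$ of Proposition~\ref{prop:fourier}, taken at the point $e_H$, satisfies
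\[
\eta\le C\lambda_k/\sqrt{\lambda_{k+1}}=C/\sqrt{C_2}.
\]
Choose $C_2$ so that this is at most $\eta_0$. Then \eqref{eq:concave} holds for each of these conditional laws. Multiply by $\Pr_\sigma(I\cap A=J)$ and sum over $J$. We get
\[
\Pr\nolimits_\sigma(X=e+u)+\Pr\nolimits_\sigma(X=e-u)\le2\big(1-c_1\min\{1,|u|_*^2\}\big)\Pr\nolimits_\sigma(X=e).
\]
If there is no such $J$, all three probabilities are zero and the inequality still holds. The theorem follows from the inequality of arithmetic and geometric means and \eqref{eq:prob}.
\end{proof}

\begin{cor}\label{cor:most}
As $\min_jd_j\to\infty$, the proportion of lattice points $e\in\Delta$ such that
\[
c_e^2>c_{e+u}\,c_{e-u}\qquad\text{for all }u\in\Z^n\setminus\{0\}
\]
tends to $1$, uniformly in $x$.
\end{cor}

\begin{proof}
Put $\lambda=\min_jd_j$. By Lemma~\ref{lem:free}(2), $\Delta-m$ contains the box $\frac{c_0}n\prod_j[-d_j,d_j]$. So the unit cube centred at $0$ lies in $(C/\lambda)(\Delta-m)$.

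Comparing volumes, $\Delta$ has at most $(1+C/\lambda)^n\operatorname{vol}\Delta$ lattice points. For large $\lambda$, the bulk $\Delta_\varepsilon$ has at least $(1-\varepsilon-C/\lambda)^n\operatorname{vol}\Delta$ of them. Theorems B and C give the strict inequality at each of these. Now let $\lambda\to\infty$ and then $\varepsilon\to0$.
\end{proof}

\section{Other coefficient systems}\label{sec:coeff}

Consider a cluster algebra of geometric type from $T$, with extended exchange matrix $\widetilde B$. Let $\Pi:\Z^n\to\Z^r$ be the map $e\mapsto\widetilde Be$, regarded as a surjection onto its image. By the separation formula \cite{FZ07}, the Laurent coefficients of $x$ are the numbers
\[
c^\Pi_k=\sum_{\Pi e=k}c_e .
\]
If $\widetilde B$ has full rank, they are the $c_e$ themselves. In general we have the following statement, where $N=\sum_jd_j$ and $v_j$ is the image under $\Pi$ of the $j$th basis vector.

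\begin{thm}\label{thm:proj}
Fix $\Pi$ and $\varepsilon$. Suppose that the vectors $v_j$ with $d_j\ge\varepsilon N$ generate $\Z^r$. If $N$ is large enough in terms of $T$, $\Pi$ and $\varepsilon$, then
\[
(c^\Pi_k)^2>c^\Pi_{k+u}\,c^\Pi_{k-u}
\]
for all $k\in\Pi(\Delta_\varepsilon)\cap\Z^r$ and all nonzero $u\in\Z^r$.
\end{thm}

\begin{proof}
Constants may now depend on $\Pi$. For $s\in\R^r$ put $\sigma=\Pi^Ts$. By \eqref{eq:gap} and the generation hypothesis,
\[
\log F(\exp\sigma)-\ip{s}{k}\ge cN|s| .
\]
At $s=0$ the left side is at most $N\log2$. So it attains its minimum at a point with $|s|\le C$, and there $\E_\sigma\Pi X=k$.

Let $\varphi\in[-\pi,\pi]^r$. Each coordinate of $\varphi$ is an integer combination, with bounded coefficients, of the numbers $\ip{v_j}{\varphi}$ with $d_j\ge\varepsilon N$. So $\|\ip{v_j}{\varphi}\|\ge c|\varphi|$ for one such $j$. Lemma~\ref{lem:free}(1) now gives \eqref{eq:decay} for $\Pi X$, with all $r$ weights equal to $N$. Corollary~\ref{cor:cumulant}(1), applied to $\Pi^T\varphi$, gives the other hypothesis of Proposition~\ref{prop:fourier}. We conclude as before.
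\end{proof}

On the once-punctured torus without coefficients, $v_1+v_2+v_3=0$, so any two of the $v_j$ generate the lattice. The arc of slope $a/b$, with $1\le a\le b$, has crossing numbers $a-1$, $b-1$ and $a+b-1$. For $b\ge2$, the last two are at least $N/8$. Hence, for each $\varepsilon$, all but finitely many Markov polynomials are strictly log-concave in every direction throughout the bulk of their Newton polygons.

\section{The case of self-folded triangles}\label{sec:selffold}

Suppose that $T$ has self-folded triangles, and consider curves that are not notched at a puncture inside one of them. Theorem~\ref{thm:poset} then holds with one change \cite{KY}. A crossing with a radius $r$ has weight $y_r/y_\ell$, where $\ell$ is the enclosing loop. The proof of Lemma~\ref{lem:local} is unchanged, since it counts arc-ends.

Replace each variable $y_r$ by $y_r'=y_r/y_\ell$ and keep the others. This is a unimodular change of the exponent lattice, after which $F$ is again the generating function for the ideals of an $L$-local labeled poset. All our results therefore hold in the new variables, with $d_j$ the number of crossings with $\tau_j$.

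\appendix
\section{An example on the annulus}

Take the annulus with one marked point on each boundary component, and the $k$-bracelet around its core. Its poset is a closed zigzag with $k$ minima of label $1$ and $k$ maxima of label $2$. Recording which minima lie in the ideal gives
\[
F=\operatorname{tr}\begin{bmatrix}1&y_1\\1&y_1(1+y_2)\end{bmatrix}^k .
\]
The Newton polytope is the triangle $0\le q\le p\le k$.

For $0<p<k$, there are $\frac kr\binom{p-1}{r-1}\binom{k-p-1}{r-1}$ ways to choose $p$ minima forming $r$ cyclic runs. Such a choice leaves $p-r$ maxima available. Summing over $r$ by Vandermonde's identity gives
\[
c_{p,q}=\frac kp\binom pq\binom{k-q-1}{k-p}.
\]

For example, if $k=10$ and $e=(7,3)$, then $c_e=1000$. The minimizer in Theorem~B is approximately $(16/21,\,21/16)$, and the formula there gives about $1076$.

On the edge $p=q$ we have $c_{0,0}=c_{k,k}=1$, while $c_{p,p}=0$ for $0<p<k$. So, for even $k$, log-concavity fails at $e=u=(k/2,k/2)$, although $d_1=d_2=k$ can be arbitrarily large. Thus the bulk cannot be replaced by the whole polytope in Theorem~C.

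\end{document}
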